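\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section} \numberwithin{theorem}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{An independence property of the Mallows product measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bufetov-Chen (2024) found three product formulas for a random permutation $\omega$ of the integers sampled from the Mallows product measure. Their proof combines $q$-series computations with the shift-invariance of the stochastic colored six-vertex model. We give a short proof of all three formulas directly from the definition of the measure. They follow from one observation: the event $\omega(i)\le x$ is independent of the part of the graph of $\omega$ in the quadrant $\{(j,y): j>i,\ y\le x\}$.
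\end{abstract}

\maketitle

\section{Introduction}

Fix $q\in(0,1)$. A random permutation of $\{1,\dots,n\}$ follows the Mallows measure if each inversion multiplies its probability by $q$. The model comes from the statistics of rankings (Mallows \cite{Mal57}). It also describes the equilibrium of biased card shuffling (Diaconis-Ram \cite{DR00}, Benjamini-Berger-Hoffman-Mossel \cite{BBHM05}) and of the multi-species asymmetric simple exclusion process, or ASEP (see Bufetov \cite{Buf20}).

Versions for infinite permutations were constructed by Gnedin-Olshanski \cite{GO10,GO12}. For bijections $\Z\to\Z$ they obtained a measure $\M_0$ together with its shifts $\M_c$, $c\in\Z$. Bufetov-Chen \cite{BC24} mixed these shifts with weights proportional to $\alpha^cq^{c^2/2}$, where $\alpha>0$, and named the result the \emph{Mallows product measure} $\M^p_\alpha$ (see Section \ref{sec:prelim}).

Throughout the text $\omega$ has law $\M^p_\alpha$, its displacements are $D_i=\omega(i)-i$, and $k$ is a positive integer. We give a new proof of the three main results of \cite{BC24}, which are Theorems 1.1--1.3 both there and here.

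\begin{theorem}[Theorem \ref{thm:neighbor}]
\label{intro:neighbor}
For all integers $i$ and $x_1\le\dots\le x_k$,
\begin{equation}
\label{eq:intro-neighbor}
\PP\left(D_{i+1}=x_1,\dots,D_{i+k}=x_k\right)
=\frac{(1-q)^k\alpha^kq^{\sum_{j=1}^kx_j-\frac{k^2}{2}}}
{\prod_{j=1}^k(1+\alpha q^{x_j+2j-k-\frac32})(1+\alpha q^{x_j+2j-k-\frac12})}.
\end{equation}
\end{theorem}

\begin{theorem}[Theorem \ref{thm:arbitrary}]
\label{intro:arbitrary}
For all integers $i_1<\dots<i_k$ and $x_1>\dots>x_k$,
\[
\PP\left(\omega(i_1)=x_1,\dots,\omega(i_k)=x_k\right)
=\prod_{j=1}^k\frac{(1-q)\alpha q^{x_j-i_j-\frac12}}
{(1+\alpha q^{x_j-i_j-\frac12})(1+\alpha q^{x_j-i_j+\frac12})}.
\]
\end{theorem}

\begin{theorem}[Theorem \ref{thm:cdf}]
\label{intro:cdf}
For all integers $i_1<\dots<i_k$ and $x_1\ge\dots\ge x_k$,
\[
\PP\left(\omega(i_1)\le x_1,\dots,\omega(i_k)\le x_k\right)
=\prod_{j=1}^k\frac{1}{1+\alpha q^{x_j-i_j+\frac12}}.
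\]
\end{theorem}

In \cite{BC24}, Theorem \ref{intro:neighbor} comes first. It is obtained by summing over $c$ the $q$-hypergeometric formulas of \cite{GO12} for the displacements under $\M_c$. The other two theorems then require the shift-invariance of the stochastic colored six-vertex model (Borodin-Gorin-Wheeler \cite{BGW22}, Galashin \cite{Gal21}), a limit from that model to ASEP, and a further limit in time.

We go in the opposite direction and start from the following statement.

\begin{theorem}[Theorem \ref{thm:indep}]
\label{intro:indep}
For all $i,x\in\Z$, the event $\{\omega(i)\le x\}$ has probability $(1+\alpha q^{x-i+\frac12})^{-1}$ and is independent of the $\sigma$-algebra generated by the events $\{\omega(j)=y\}$ with $j>i$ and $y\le x$.
\end{theorem}

Theorems \ref{intro:arbitrary} and \ref{intro:cdf} follow by removing one condition at a time, and Theorem \ref{intro:neighbor} is Theorem \ref{intro:arbitrary} with $k$ adjacent values written in reverse order. No $q$-series identity or vertex model is involved. The only result that we quote is the existence and uniqueness of $\M_0$, which is needed to define $\M^p_\alpha$.

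Here is the reason for Theorem \ref{intro:indep}. Record the set of positions of the values $\le x$, and the word that these values form. Sites belong to the set independently of each other and of the word. If the word is read \emph{from right to left}, then its letters can be put back at the positions $j>i$ without knowing whether the site $i$ is in the set.

The first half of this argument, Lemma \ref{lem:weights}, combines two known facts. The splitting of a Mallows permutation into a pattern of positions and independent words is the interlacing construction of Gnedin-Olshanski \cite[Section 3]{GO12}. That the weights $\alpha^cq^{c^2/2}$ turn the pattern into the Bernoulli blocking measure of ASEP (Liggett \cite{Lig76}) goes back to Borodin \cite{Bor07}; see also Bal\'azs-Bowen \cite{BB18}. We prove the lemma in full. Similar separations of particle labels from particle positions were used by Adams-Bal\'azs-Jay \cite{ABJ23} to locate second class particles, and by Borodin-Bufetov \cite{BB24} under the name of Mallows coloring. What is new here, as far as we know, is Theorem \ref{intro:indep} and the derivation of the three formulas from it.

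Section \ref{sec:prelim} contains the definitions. Theorem \ref{intro:indep} is proved in Section \ref{sec:indep}, and the product formulas in Section \ref{sec:observables}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Mallows measure}

We equip the set of bijections $\sigma:\Z\to\Z$ with the $\sigma$-algebra generated by the coordinates $\sigma(j)$. Let $s_j$ be the transposition of $j$ and $j+1$, so that $\sigma\mapsto\sigma s_j$ exchanges the values at these two positions.

\begin{definition}
A probability measure $\mu$ on bijections of $\Z$ is \emph{$q$-exchangeable} if $\mu(Gs_j)=q\,\mu(G)$ for every $j\in\Z$ and every measurable $G\subset\{\sigma:\sigma(j)<\sigma(j+1)\}$. A bijection $\sigma$ is \emph{balanced} if
\[
\#\{j\le0:\sigma(j)>0\}=\#\{j>0:\sigma(j)\le0\}<\infty .
\]
\end{definition}

By uniqueness of extension of measures, it is equivalent to require the first condition for cylinder sets only, as is done in \cite{BC24}.

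\begin{theorem}[{\cite[Theorem 3.3]{GO12}}]
\label{thm:GO}
Exactly one $q$-exchangeable probability measure is carried by the balanced bijections. It is denoted by $\M_0$.
\end{theorem}

Let $\Sigma$ have law $\M_0$. As observed in \cite{GO12}, it is \emph{translation-invariant}:
\begin{equation}
\label{eq:translation}
\Sigma(\cdot+c)-c\stackrel{d}{=}\Sigma,\qquad c\in\Z .
\end{equation}
Indeed, the difference $\#\{j\le m:\Sigma(j)>x\}-\#\{j>m:\Sigma(j)\le x\}$ goes up by one when $m$ increases by one, and goes down by one when $x$ does. Hence it vanishes at $m=x=c$. So the left-hand side of \eqref{eq:translation} is balanced. It is also $q$-exchangeable, and Theorem \ref{thm:GO} applies.

\subsection{Mallows product measure}

Let $\M_c$ be the law of $\Sigma(\cdot)+c$. By \eqref{eq:translation}, it is also the law of $\Sigma(\cdot+c)$.

\begin{definition}[\cite{BC24}]
For $\alpha>0$, the \emph{Mallows product measure} is
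\begin{equation}
\label{eq:def}
\M^p_\alpha=\frac1Z\sum_{c\in\Z}\alpha^cq^{c^2/2}\,\M_c,\qquad Z=\sum_{c\in\Z}\alpha^cq^{c^2/2}.
\end{equation}
\end{definition}

Every $\M_c$ is $q$-exchangeable and translation-invariant, hence so is $\M^p_\alpha$.

\begin{remark}
In \cite{BC24} the constant $Z$ is written as a Jacobi triple product; we do not need its value. The shift is introduced there as $i\mapsto i-c$, but the displacement formulas for $\M_c$ used in that paper are those of $\Sigma(\cdot)+c$, and this is the indexing for which Theorems \ref{intro:neighbor}--\ref{intro:cdf} hold as stated. The opposite indexing replaces $\alpha$ by $\alpha^{-1}$.
\end{remark}

\section{Independence property of Mallows product measure}
\label{sec:indep}

\subsection{Positions and order of the nonpositive values}

Let $\mathcal S$ be the countable family of subsets of $\Z$ that differ from $\Z_{\le0}$ in finitely many elements. Almost surely the set $A=\{j:\omega(j)\le0\}$ belongs to $\mathcal S$. We list it from right to left and read off the values:
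\[
A=\{a_1>a_2>\cdots\},\qquad u=(\omega(a_1),\omega(a_2),\dots).
\]
The same notation, $A(\sigma)$ and $u(\sigma)$, is used for other permutations. Put $t_j=\alpha q^{\frac12-j}$, and give $S\in\mathcal S$ the weight
\[
W(S)=\prod_{j\le0,\ j\notin S}t_j\ \prod_{j>0,\ j\in S}t_j^{-1}.
\]
Thus $W(\Z_{\le0})=1$, and removing an element $j$ from a set multiplies its weight by $t_j$.

\begin{lemma}
\label{lem:weights}
For every $S\in\mathcal S$ and every measurable set $U$ of integer sequences,
\begin{equation}
\label{eq:weights}
\PP(A=S,\ u\in U)=W(S)\,\PP(A=\Z_{\le0},\ u\in U).
\end{equation}
\end{lemma}

\begin{proof}
First let $S$ be a half-line $\Z_{\le-c}$. Passing from $\Sigma$ to $\Sigma(\cdot+b)$ translates $A$ by $-b$ and does not change $u$. Since $\Sigma$ is balanced, the only half-line that $A(\Sigma)$ can equal is $\Z_{\le0}$. So only the term $\M_c$ of \eqref{eq:def} contributes, and
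\[
\PP(A=\Z_{\le-c},\ u\in U)=\alpha^cq^{c^2/2}\cdot Z^{-1}\,\PP\left(A(\Sigma)=\Z_{\le0},\ u(\Sigma)\in U\right).
\]
Moreover $W(\Z_{\le-c})=\alpha^cq^{c^2/2}$, because both sides equal $1$ at $c=0$ and are multiplied by $t_{-c}=\alpha q^{c+\frac12}$ when $c$ increases by one. This gives \eqref{eq:weights} for half-lines.

Next suppose that $j\in S$ and $j+1\notin S$, and let $S'$ be obtained from $S$ by moving $j$ to $j+1$. On the event $\{A=S,\ u\in U\}$ we have $\omega(j)\le0<\omega(j+1)$. Exchanging these two values does not change $u$, and maps this event onto $\{A=S',\ u\in U\}$. By $q$-exchangeability, replacing $S$ by $S'$ multiplies the left-hand side of \eqref{eq:weights} by $q$. It multiplies the right-hand side by $t_j/t_{j+1}=q$ as well.

Finally, every $S\in\mathcal S$ is obtained from a half-line by finitely many such moves: in reverse, push the elements of $S$ to the left until no gap remains.
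\end{proof}

\subsection{Independence from a quadrant}

Let $\F_{i,x}$ be the $\sigma$-algebra generated by the events $\{\omega(j)=y\}$ with $j>i$ and $y\le x$. Set
\[
F(d)=\frac1{1+\alpha q^{d+\frac12}},\qquad d\in\Z .
\]

\begin{theorem}
\label{thm:indep}
For all $i,x\in\Z$ and $E\in\F_{i,x}$,
\begin{equation}
\label{eq:indep}
\PP\left(\{\omega(i)\le x\}\cap E\right)=F(x-i)\,\PP(E).
\end{equation}
\end{theorem}

\begin{proof}
By translation-invariance we may assume that $x=0$. For $j>i$ and $y\le0$, we have $\omega(j)=y$ if and only if $j\in A$ and $u_n=y$, where $n=\#\{a\in A:a\ge j\}$. Therefore $E$ is determined by $u$ and $A\cap\Z_{>i}$.

Take $S\in\mathcal S$ with $i\in S$. The sets $S$ and $S\setminus\{i\}$ agree to the right of $i$, so on the two events $\{A=S\}$ and $\{A=S\setminus\{i\}\}$ the event $E$ is given by one and the same condition $u\in U$. By Lemma \ref{lem:weights},
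\[
\PP\left(\{A=S\setminus\{i\}\}\cap E\right)=t_i\,\PP\left(\{A=S\}\cap E\right).
\]
Summing over all such $S$, we get
\[
\PP\left(\{\omega(i)>0\}\cap E\right)=t_i\,\PP\left(\{\omega(i)\le0\}\cap E\right).
\]
The two probabilities in this equality add up to $\PP(E)$, and $(1+t_i)^{-1}=F(-i)$.
\end{proof}

\section{Observables of Mallows product measure}
\label{sec:observables}

\subsection{The joint distribution of arbitrary displacements}

We write
\[
f(d)=F(d)-F(d-1)=\frac{(1-q)\alpha q^{d-\frac12}}{(1+\alpha q^{d-\frac12})(1+\alpha q^{d+\frac12})}.
\]
In this notation, Theorems \ref{intro:cdf} and \ref{intro:arbitrary} read as follows.

\begin{theorem}
\label{thm:cdf}
If $i_1<\dots<i_k$ and $x_1\ge\dots\ge x_k$, then
\[
\PP\left(\omega(i_1)\le x_1,\dots,\omega(i_k)\le x_k\right)=\prod_{j=1}^kF(x_j-i_j).
\]
\end{theorem}

\begin{proof}
The event $E=\{\omega(i_2)\le x_2,\dots,\omega(i_k)\le x_k\}$, which is the sure event if $k=1$, belongs to $\F_{i_1,x_1}$. Apply \eqref{eq:indep} and induct on $k$.
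\end{proof}

\begin{theorem}
\label{thm:arbitrary}
If $i_1<\dots<i_k$ and $x_1>\dots>x_k$, then
\[
\PP\left(\omega(i_1)=x_1,\dots,\omega(i_k)=x_k\right)=\prod_{j=1}^kf(x_j-i_j).
\]
\end{theorem}

\begin{proof}
The event $E=\{\omega(i_2)=x_2,\dots,\omega(i_k)=x_k\}$ belongs to both $\F_{i_1,x_1}$ and $\F_{i_1,x_1-1}$. Subtracting the two corresponding instances of \eqref{eq:indep} gives
\[
\PP\left(\{\omega(i_1)=x_1\}\cap E\right)=f(x_1-i_1)\,\PP(E),
\]
and we induct on $k$.
\end{proof}

\subsection{The joint distribution of neighboring displacements}

\begin{theorem}
\label{thm:neighbor}
If $i\in\Z$ and $x_1\le\dots\le x_k$, then
\[
\PP\left(D_{i+1}=x_1,\dots,D_{i+k}=x_k\right)=q^{-\frac{k(k-1)}2}\prod_{j=1}^kf(x_j+2j-k-1),
\]
and this equals the right-hand side of \eqref{eq:intro-neighbor}.
\end{theorem}

\begin{proof}
The event says that the positions $i+1,\dots,i+k$ carry the strictly increasing values $v_j=x_j+i+j$. Reversing their order takes $k(k-1)/2$ exchanges of adjacent increasing pairs, and each exchange multiplies the probability by $q$. After the reversal the values decrease, and $v_j$ stands at position $i+k+1-j$. By Theorem \ref{thm:arbitrary}, the reversed event has probability $\prod_jf(x_j+2j-k-1)$, which proves the displayed formula.

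The denominators of these factors are those of \eqref{eq:intro-neighbor}. Since $\sum_j(2j-k-1)=0$, the numerator is $(1-q)^k\alpha^k$ times $q$ to the power
\[
-\frac{k(k-1)}2+\sum_{j=1}^kx_j-\frac k2=\sum_{j=1}^kx_j-\frac{k^2}2 .\qedhere
\]
\end{proof}

\begin{remark}
The value $q=0$ is also allowed in \cite{BC24}. In that case $\omega$ is the identity, and the formulas, which may contain negative powers of $q$, have to be read as limits. They hold in this sense, because $\PP(\omega(j)=j)=f(0)\to1$ as $q\to0$ for every $j$.
\end{remark}

\begin{remark}
The right-hand sides in Theorems \ref{thm:cdf} and \ref{thm:arbitrary} depend only on the differences $x_j-i_j$. Thus the shift-invariance of $\M^p_\alpha$, which \cite[Section 4]{BC24} derives from the six-vertex model as a step of the proof, is here a consequence of the result.
\end{remark}

\end{document}
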